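# One discrete metric space forces a dual Banach space to be universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit countable complete discrete metric space $M$ that bi-Lipschitz embeds into a dual Banach space only if that space contains $\ell_\infty$. Its Lipschitz-free space has the Radon–Nikodým property but embeds into no separable dual. This strengthens a theorem of R. J. Smith and answers a question of G. Lancien. The proof rests on a concentration theorem for Lipschitz maps from $c_0$ into dual spaces, which fails for every weaker modulus of continuity. We also prove Smith's two universality theorems for a strictly smaller class of test spaces.

## 1. Introduction

All Banach spaces are real, and $\mathcal F(M)$ is the Lipschitz-free space over $M$. We call a metric space *ccd* if it is countable, complete and discrete.

### Previous results

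Extending work of Basset, Lancien and Procházka [4], Smith [17] proved the following.

- **(S1)** A separable Banach space containing $\mathcal F(M)$ isomorphically for every ccd space $M$ contains every separable Banach space.
- **(S2)** A complete separable metric space containing a bi-Lipschitz copy of every ccd space contains a bi-Lipschitz copy of every separable metric space.
- **(S3)** For some ccd space $M$, the space $\mathcal F(M)$ fails the bounded approximation property (BAP), and so is not isomorphic to a dual space.

He later showed that certain of the tree spaces used in these proofs have free spaces with the $2$-BAP [18].

The proof of (S3) gives no example. It also leaves open a question of Lancien [17, Section 3]: if $M$ is complete, separable and purely 1-unrectifiable, does $\mathcal F(M)$ embed into a separable dual? (We read the question as requiring the dual to be separable, since otherwise $\ell_\infty$ always works.)

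The hypothesis on $M$ is equivalent to the Radon–Nikodým property (RNP) of $\mathcal F(M)$ [2]. Separable RNP spaces that embed into no separable dual exist [6, 16], but to my knowledge no free space of this kind was known.

The answer is positive for proper $M$ [2]. The recent paper [19] shows that the free space over the integer grid of $c_0$ is isomorphic to a separable dual. Hence $c_0$ coarse-Lipschitz embeds into a separable dual, and the answer is also positive for every countable uniformly discrete $M$.

In the other direction, a bi-Lipschitz copy of $c_0$ in a dual space yields a linear copy [10]. The space $c_0$ has no coarse or uniform embedding into a reflexive space [12], and no weak-to-weak\* sequentially continuous one into a separable dual [7].

### New results

Let $E\ne\{0\}$ be a separable Banach space, and let $(x_i)_{i\ge1}$ be a dense sequence of distinct points with $x_1=0$. Put
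$$M(E)=\{(x_i,n):1\le i\le n\},\qquad d\big((x,n),(y,m)\big)=\|x-y\|+\mathbf 1_{n\ne m}.$$
Every open ball of radius $1$ is finite, so $M(E)$ is ccd. Therefore $\mathcal F(M(E))$ has the RNP, the Schur property and the approximation property [2, 3].

**Theorem A.**

1. *Suppose $E$ contains $c_0$. For any dual Banach space $Y^*$, the following are equivalent:*
   - *(i) $M(E)$ bi-Lipschitz embeds into $Y^*$;*
   - *(ii) $\mathcal F(M(E))$ embeds isomorphically into $Y^*$;*
   - *(iii) $Y^*$ contains $\ell_\infty$, and hence every separable Banach space.*
2. *If $E$ fails the BAP, so does $\mathcal F(M(E))$.*

Thus $M(c_0)$ answers Lancien's question negatively, even for nonlinear embeddings. If $E$ is the direct sum of $c_0$ and Enflo's space [8], both parts apply. This makes (S3) explicit and replaces "is not a dual" by "does not bi-Lipschitz embed into any dual without $\ell_\infty$".

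For dual targets, Theorem A also replaces the whole class in (S1) by one space. This is impossible for general separable targets, since $\mathcal F(M)$ has the RNP for every ccd $M$. By [19], the space cannot be chosen uniformly discrete.

The main step is the following theorem.

**Theorem B.** *Let $Y^*$ be a dual space not containing $\ell_\infty$, and let $f:c_0\to Y^*$ be Lipschitz. Then for every $R>0$,*
$$\inf\{\|f(x)-f(y)\|:\|x-y\|=R\}=0.$$
*In particular, $f$ is neither a coarse nor a uniform embedding.*

Next we strengthen (S1) and (S2) for arbitrary targets. Let $\mathscr D$ be the class of ccd spaces $M$ such that $\mathcal F(M)$ is isometric to a dual space and has a monotone finite-dimensional decomposition. By (S3) or Theorem A, it is a proper subclass of the ccd spaces.

**Theorem C.** *Statements (S1) and (S2) remain true when their hypotheses are assumed only for $M\in\mathscr D$. They also hold for $\mathscr D$ with isometric embeddings in both hypothesis and conclusion.*

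Finally, Theorem B is sharp. A *gauge* is a continuous, nondecreasing, unbounded function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/t$ nonincreasing. Gauges are subadditive, so $\omega\circ d$ is a metric whenever $d$ is.

**Theorem D.** *For a gauge $\omega$, the following are equivalent:*

- *(a) $\omega(t)/t\to\infty$ as $t\to0$;*
- *(b) $\mathcal F(M,\omega\circ d)$ embeds into a separable dual for every separable metric space $(M,d)$;*
- *(c) some map $f$ from $c_0$ into a dual space not containing $\ell_\infty$ satisfies $\|f(x)-f(y)\|\le\omega(\|x-y\|)$ for all $x,y$, and $\inf_{\|x-y\|=1}\|f(x)-f(y)\|>0$.*

The large-scale content of (a)⇒(b) is due to [19]. We give a short direct proof that also controls small distances.

### Sources of ideas

Lemma 3.1 uses the geometry of Kalton's interlacing graphs [12]. Averaging derivatives over boxes comes from [9]. Taking weak\* limits of nearby finite configurations is in the spirit of [16]. Theorem C uses Bossard's argument [5] as in [17], with different tree spaces. Lemma 5.1 and its use in Section 6 are modelled on [11, Theorem 6.2]. The map $\Phi$ in Section 6 is related to Lindenstrauss's retraction of $\ell_\infty$ onto $c_0$ [14].

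## 2. Standard facts

Write $\delta:M\to\mathcal F(M)$ for the canonical isometry. A Lipschitz map from $M$ into a Banach space that vanishes at the base point extends to a linear operator on $\mathcal F(M)$ of the same norm. Subsets of $M$ give isometric subspaces of $\mathcal F(M)$, and completing $M$ does not change $\mathcal F(M)$. A *molecule* is an element $(\delta(x)-\delta(y))/d(x,y)$ with $x\ne y$.

We use three published results.

- **(BP)** (Bessaga–Pełczyński; see [15, Section 2.e].) Suppose $z_j\in Y^*$ satisfy $\inf_j\|z_j\|>0$ and $\|\sum a_jz_j\|\le K\max|a_j|$ for all finite scalar sequences. Then $Y^*$ contains $c_0$, and therefore $\ell_\infty$.
- **(GK1)** [9, Theorem 3.1]. Every separable Banach space $X$ is linearly isometric to a subspace of $\mathcal F(X)$.
- **(GK2)** [9, Theorem 5.3]. For a Banach space $X$, the following are equivalent: $X$ has the $\lambda$-BAP; $\mathcal F(X)$ has the $\lambda$-BAP; the identity of $X$ can be approximated uniformly on compact sets by $\lambda$-Lipschitz maps with finite-dimensional range.

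Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

## 3. Concentration: proof of Theorem B

In $c_0$, let $s_n=e_1+\dots+e_n$ and
$$P=\operatorname{conv}\{s_n:n\ge1\},\qquad P_N=\operatorname{conv}\{s_n:n>N\},\qquad C=\operatorname{conv}(P\cup\{0\}).$$
So $C$ consists of the finitely supported nonincreasing sequences with values in $[0,1]$. Elements of $P_N$ equal $1$ on the first $N$ coordinates.

For $x\in C$ put $m(x)=1-x(1)$, so that $P=\{x\in C:m(x)=0\}$. If $p\in P$ and $0\le t\le m(x)$, then $x+tp\in C$ and $m(x+tp)=m(x)-t$.

**Lemma 3.1.** *There is an ultrafilter $\mathcal V$ on $P$, containing every $P_N$, such that*
$$\lim_{p,\mathcal V}\ \lim_{q,\mathcal V}\ \varphi(ap+(1-a)q)=\lim_{p,\mathcal V}\varphi(p)\tag{1}$$
*for every Lipschitz $\varphi:P\to\mathbb R$ and every $a\in[0,1]$.*

*Proof.* For bounded $\varphi:P\to\mathbb R$ define
$$\mathbb E_k\varphi=\lim_{n_1,\mathcal U}\cdots\lim_{n_k,\mathcal U}\varphi\Big(\frac{s_{n_1}+\dots+s_{n_k}}k\Big),\qquad \mathbb E\varphi=\lim_{k,\mathcal U}\mathbb E_k\varphi .$$
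The functional $\mathbb E$ is linear, multiplicative and unital on $\ell_\infty(P)$, so it is the limit along an ultrafilter $\mathcal V$. Clearly $P_N\in\mathcal V$ for all $N$.

Only increasing tuples matter in these limits. Let $n_1<\dots<n_{kl}$. If a coordinate of $\frac1{kl}\sum_{i\le kl}s_{n_i}$ equals $j/(kl)$, then the same coordinate of $\frac1k\sum_{i\le k}s_{n_{il}}$ equals $\lceil j/l\rceil/k$. The two vectors are therefore within $1/k$ of each other.

For $1$-Lipschitz $\varphi$ this gives $|\mathbb E_{kl}\varphi-\mathbb E_k\varphi|\le1/k$. Hence $|\mathbb E_k\varphi-\mathbb E_l\varphi|\le 1/k+1/l$, and
$$|\mathbb E_k\varphi-\mathbb E\varphi|\le 1/k.$$

Let $a=i/(i+j)$ with integers $i,j\ge1$. Applying $\mathbb E_{jk}$ in $q$ and then $\mathbb E_{ik}$ in $p$ to $\varphi(ap+(1-a)q)$ gives exactly $\mathbb E_{(i+j)k}\varphi$. By the last estimate, used in each variable, this number is within $2/k$ of the left side of (1). Letting $k\to\infty$ proves (1) for such $a$. The general case follows by continuity in $a$. ∎

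From now on, all limits in $p$ or $q$ are taken along $\mathcal V$.

**Theorem 3.2.** *If $Y^*$ does not contain $\ell_\infty$ and $f:P\to Y^*$ is Lipschitz, then $\lim_p f(p)$ exists in norm.*

Theorem B follows at once. Apply Theorem 3.2 to $p\mapsto f(Rp)$. Given $\varepsilon>0$, the image of some $A\in\mathcal V$ under this map has diameter less than $\varepsilon$. Choose $p\in A$, supported in $[1,N]$ say, and then $q\in A\cap P_N$. Then $\|Rp-Rq\|=R$ and $\|f(Rp)-f(Rq)\|<\varepsilon$.

*Proof of Theorem 3.2.* We assume that the limit does not exist and construct a sequence as in (BP).

**Step 1: an extension of $f$.** For $x\in C$ put
$$g(x)=w^*\text{-}\lim_p f(x+m(x)p),\qquad v(x)=\lim_p\|f(x+m(x)p)-g(x)\|.$$
The map $g$ is $K$-Lipschitz with $K=2\operatorname{Lip}(f)$. The function $v$ is Lipschitz and vanishes on $P$. Our assumption says that $v(0)>0$.

Let $0<t\le m(x)$ and $a=t/m(x)$. Then
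$$(x+tp)+m(x+tp)\,q=x+m(x)\big(ap+(1-a)q\big).$$
Apply (1) to the functions $p\mapsto\langle f(x+m(x)p),y\rangle$ for $y\in Y$, and to $p\mapsto\|f(x+m(x)p)-g(x)\|$. With the triangle inequality, this gives
$$w^*\text{-}\lim_p g(x+tp)=g(x),\tag{2}$$
$$v(x)\le\lim_p\|g(x+tp)-g(x)\|+\lim_p v(x+tp).\tag{3}$$

Put
$$c=v(0)/2,\qquad w=v-c\,m,\qquad W=\{x\in C:w(x)>0\}.$$
Then $w$ is Lipschitz, $w=0$ on $P$, and $0\in W$.

For $0<t\le m(x)$, call $x$ *$t$-active* if $\lim_p\|g(x+tp)-g(x)\|\ge ct$. By (3),
$$x\text{ is not }t\text{-active}\quad\Longrightarrow\quad\lim_p w(x+tp)>w(x).\tag{4}$$

**Step 2: boxes.** An *$r$-box* ($r\ge0$) with *corner* $x$ is a parametrised set
$$Q=\Big\{x+\sum_{j=1}^r\tau_jh_j:0\le\tau_j\le d_j\Big\}\subseteq C.$$
Here $d_j>0$, and the $h_j$ have pairwise disjoint finite supports, with $\|h_j\|\le1$ and $h_j(1)=0$. In particular $m$ has a constant value $m(Q)$ on $Q$. All averages are taken with respect to Lebesgue measure in the parameters.

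Define $z_j(Q)\in Y^*$ by
$$z_j(Q)=\frac1{d_j}\Big(\operatorname*{avg}_{\tau_j=d_j}g-\operatorname*{avg}_{\tau_j=0}g\Big).$$
For $y\in B_Y$, the number $\langle z_j(Q),y\rangle$ is the average over the box of the $j$-th partial derivative of $\tau\mapsto\langle g(x+\sum\tau_ih_i),y\rangle$. This function is $K$-Lipschitz for the maximum norm. By Rademacher's theorem, its gradient has $\ell_1$-norm at most $K$ almost everywhere. Hence
$$\Big\|\sum_{j\le r}a_jz_j(Q)\Big\|\le K\max_j|a_j|.\tag{5}$$

For $u=(u_1,\dots,u_r)\in Y^r$ and a box $Q$ of dimension at least $r$, put
$$\Lambda_u(Q)=\sum_{j\le r}\langle z_j(Q),u_j\rangle,\qquad S(u)=\sup\{\Lambda_u(Q):Q\subseteq W\text{ is an }r\text{-box}\}.$$
This supremum is finite by (5), and it is $0$ when $r=0$. We need three facts.

- **(F1)** If $Q$ is subdivided into congruent sub-boxes, then $\Lambda_u(Q)$ is the average of $\Lambda_u$ over them.
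- **(F2)** If $Q$ has dimension greater than $r$, then $\Lambda_u(Q)$ is the average of $\Lambda_u$ over the $r$-boxes obtained by fixing $\tau_{r+1},\tau_{r+2},\dots$. So $\Lambda_u(Q)\le S(u)$ whenever $Q\subseteq W$.
- **(F3)** If $0\le t\le m(Q)$, then $\lim_p\Lambda_u(Q+tp)=\Lambda_u(Q)$.

The first two follow from the description by average derivatives. The third follows from (2), because on a compact set an equi-Lipschitz family that converges pointwise along an ultrafilter converges uniformly.

**Step 3: adding a direction.** *We claim that for every $u\in Y^r$ and $a>0$ there is $y\in B_Y$ with*
$$S(u_1,\dots,u_r,ay)\ge S(u)+ac/4.\tag{6}$$

Put $\sigma=S(u)-ac/4$ and choose an $r$-box $Q\subseteq W$ with $\Lambda_u(Q)>\sigma$. Then $w_0=\min_Qw>0$ and $m(Q)>0$. Choose an integer $k$ so large that $t=m(Q)/k$ satisfies $2t\operatorname{Lip}(w)<w_0$. Then choose $0<\eta\le t$ with $2K\eta\le ct/4$. By (F1) there is a sub-box $Q_0\subseteq Q$ of diameter at most $\eta$ with $\Lambda_u(Q_0)>\sigma$.

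We translate this box until its corner is $t$-active. Suppose $Q_i$ is a translate of $Q_0$, with corner $\xi_i$, such that
$$m(Q_i)=(k-i)t,\qquad w(\xi_i)\ge w_0,\qquad\Lambda_u(Q_i)>\sigma .$$
Since $w=0$ on $P$, necessarily $i<k$. If $\xi_i$ is not $t$-active, then (4) and (F3) provide $p\in P$ such that $Q_{i+1}=Q_i+tp$ satisfies the same conditions for $i+1$.

The process must therefore stop. We obtain a box $Q'$ of diameter at most $\eta$, with a $t$-active corner $\xi$, such that
$$m(Q')\ge t,\qquad w(\xi)\ge w_0,\qquad\Lambda_u(Q')>\sigma.$$

Choose $N\ge1$ such that the directions of $Q'$ are supported in $[1,N]$. For $p,q\in P_N$, the vector $p-q$ vanishes on $[1,N]$ and has norm at most $1$. Thus
$$Q_{p,q}=\{\zeta+tq+\tau(p-q):\zeta\in Q',\ 0\le\tau\le t\}$$
is an $(r+1)$-box with last direction $p-q$. Its points lie in $C$ and within $\eta+t\le2t$ of $\xi$, so $Q_{p,q}\subseteq W$. By (F2),
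$$\Lambda_u(Q_{p,q})=\frac1t\int_0^t\Lambda_u\big(Q'+\tau p+(t-\tau)q\big)\,d\tau .$$
The integrands are equi-Lipschitz in $\tau$, so ultrafilter limits pass under the integral. Two applications of (F3) give
$$\lim_p\lim_q\Lambda_u(Q_{p,q})=\Lambda_u(Q')>\sigma.$$

Since $\xi$ is $t$-active, we can fix $p\in P_N$ with
$$\lim_q\Lambda_u(Q_{p,q})>\sigma\qquad\text{and}\qquad\|g(\xi+tp)-g(\xi)\|>3ct/4.$$
Choose $y\in B_Y$ with $\langle g(\xi+tp)-g(\xi),y\rangle>3ct/4$. By (2), we can then fix $q\in P_N$ with
$$\Lambda_u(Q_{p,q})>\sigma\qquad\text{and}\qquad\langle g(\xi+tp)-g(\xi+tq),y\rangle>3ct/4.$$
It follows that
$$\langle z_{r+1}(Q_{p,q}),y\rangle=\frac1t\operatorname*{avg}_{\zeta\in Q'}\langle g(\zeta+tp)-g(\zeta+tq),y\rangle\ge\frac{3c}4-\frac{2K\eta}t\ge\frac c2 .$$
Hence $S(u_1,\dots,u_r,ay)\ge\sigma+ac/2$, which is (6).

**Step 4: conclusion.** Choose $\theta\in(0,1)$ with $K\theta/(1-\theta)\le c/16$. By (6), we can choose $y_1,y_2,\ldots\in B_Y$ inductively so that the numbers $S_0=0$ and $S_r=S(\theta y_1,\dots,\theta^ry_r)$ satisfy
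$$S_r-S_{r-1}\ge\theta^rc/4.$$
For each $r$, choose an $r$-box $Q^r\subseteq W$ with
$$\sum_{i\le r}\theta^i\langle z_i(Q^r),y_i\rangle\ge S_r-\theta^rc/16 .$$

Fix $j\le r$. By (F2), the terms with $i<j$ sum to at most $S_{j-1}$. By (5), those with $i>j$ sum to at most $\theta^jc/16$. Since $S_r\ge S_j$,
$$\theta^j\langle z_j(Q^r),y_j\rangle\ge S_j-S_{j-1}-\theta^jc/8\ge\theta^jc/8 .$$
Put $z_j=w^*\text{-}\lim_{r,\mathcal U}z_j(Q^r)$. Then $\|z_j\|\ge c/8$ for all $j$, and (5) passes to the limit. By (BP), $Y^*$ contains $\ell_\infty$, a contradiction. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *If $F:M(E)\to Y^*$ is $L$-Lipschitz, there is an $L$-Lipschitz map $f:E\to Y^*$ with $\|f(x)-F(x,n)\|\le L$ for all $(x,n)\in M(E)$.*

*Proof.* For each $i$, the set $\{F(x_i,n):n\ge i\}$ has diameter at most $L$. Put $f(x_i)=w^*\text{-}\lim_{n,\mathcal U}F(x_i,n)$. Both estimates hold on $\{x_i:i\ge1\}$ by weak\* lower semicontinuity of the norm. Extend $f$ to $E$ by continuity. ∎

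*Proof of part 1.* The implications (iii)⇒(ii)⇒(i) are clear. Suppose $F:M(E)\to Y^*$ has lower and upper Lipschitz constants $a>0$ and $L$. The map $f$ from Lemma 4.1 satisfies
$$\|f(x)-f(y)\|\ge a\|x-y\|-2L$$
on a dense subset of $E$, and hence on $E$. Composing $f$ with an isomorphic embedding of $c_0$ into $E$ gives a Lipschitz map for which the infimum in Theorem B is positive when $R$ is large. So $Y^*$ contains $\ell_\infty$. ∎

*Proof of part 2.* Suppose $\mathcal F(M(E))$ has the $\lambda$-BAP. Take $(0,1)$ as base point, and let $\beta:\mathcal F(M(E))\to E$ be the linear contraction with $\beta\delta(x,n)=x$.

Let $B\subseteq E$ be finite and $R>0$. Choose $n$ and points $x_b\in\{x_1,\dots,x_n\}$ with $\|x_b-Rb\|\le1$ for $b\in B$. Choose a finite-rank operator $T$ with $\|T\|\le\lambda$ and $\|T\delta(x_b,n)-\delta(x_b,n)\|\le1$ for $b\in B$.

The map $\beta T\delta$ takes values in a finite-dimensional space, so Lemma 4.1 applies to it. We get a $\lambda$-Lipschitz map $f:E\to E$ with finite-dimensional range and $\|f(x_b)-x_b\|\le\lambda+1$. The map $x\mapsto f(Rx)/R$ is again $\lambda$-Lipschitz, and
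$$\|f(Rb)/R-b\|\le(2\lambda+2)/R\qquad(b\in B).$$
Since $R$ is arbitrary, such maps approximate the identity on finite sets. They are equi-Lipschitz, so they do so on compact sets as well. By (GK2), $E$ has the $\lambda$-BAP. ∎

## 5. Proof of Theorem C

### A duality criterion

**Lemma 5.1.** *Let $M$ be separable, and let $Y\subseteq\mathcal F(M)^*$ be a closed $1$-norming subspace. Suppose every net of molecules has a subnet that converges in $\sigma(\mathcal F(M),Y)$ to an element of $\mathcal F(M)$. Then $\mathcal F(M)$ is isometric to $Y^*$.*

*Proof.* The canonical map $J:\mathcal F(M)\to Y^*$ is an isometric embedding. Let $D$ be the weak\* closure of the image of the set of molecules. By hypothesis $D\subseteq J\mathcal F(M)$, so $D$ is norm separable.

Since $D$ is symmetric and norms $Y$, its weak\* closed convex hull is $B_{Y^*}$. So every $y^*\in B_{Y^*}$ is the barycentre of a Radon probability measure on $(D,w^*)$. Closed balls are weak\* closed and $D$ is norm separable, so the identity map of $D$ is Bochner integrable for this measure. Its integral is $y^*$, which therefore lies in the closed subspace $J\mathcal F(M)$. ∎

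### The tree spaces

Let $Z=C(2^{\mathbb N})$. It contains every separable Banach space linearly isometrically, and hence every separable metric space isometrically.

For $n\ge0$, let $Z_n$ be the subspace of functions of the first $n$ coordinates, and let $B_n=nB_{Z_n}$. Conditional expectation followed by truncation at $\pm n$ is a $1$-Lipschitz retraction $R_n:Z\to B_n$.

The space $\mathcal F(B_n)$ is $1$-complemented in $\mathcal F(Z_n)$, so it has the metric approximation property by (GK2). As $\delta(B_n)$ is compact, there is a finite-rank operator $U_n$ on $\mathcal F(B_n)$ with
$$\|U_n\|<1\qquad\text{and}\qquad\sup_{x\in B_n}\|U_n\delta(x)-\delta(x)\|<2^{-n}.$$
After a small perturbation, its range lies in $\mathcal F(D_n)$ for a finite set $D_n\subseteq B_n$. Enlarge these sets so that $0\in D_0\subseteq D_1\subseteq\cdots$ and $\bigcup_nD_n$ is dense in $Z$. Then $A_n=U_n\delta R_n:Z\to\mathcal F(D_n)$ is $1$-Lipschitz, and
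$$\|A_nx-\delta(R_nx)\|\le2^{-n}\qquad(x\in Z).\tag{7}$$

Give $\mathbb N^{<\mathbb N}$ the path metric $\rho$ in which each edge between levels $n$ and $n+1$ has length $2^{-n}$. Write $|s|$ for the length of $s$, and $s\wedge t$ for the longest common initial segment of $s$ and $t$. On $\Omega=\{(s,x):s\in\mathbb N^{<\mathbb N},\ x\in B_{|s|}\}$ define
$$d\big((s,x),(t,y)\big)=\rho(s,t)+\min_{z\in B_{|s\wedge t|}}\big(\|x-z\|+\|z-y\|\big).$$
The triangle inequality holds because the sets $B_n$ increase and $|s\wedge u|\ge\min(|s\wedge t|,|t\wedge u|)$. If $s$ and $t$ are comparable, the second term equals $\|x-y\|$.

Take $(\varnothing,0)$ as base point. For a nonempty tree $T\subseteq\mathbb N^{<\mathbb N}$, put
$$M_T=\{(s,x):s\in T,\ x\in D_{|s|}\}.$$

**Lemma 5.2.** *If $T$ has an infinite branch, the completion of $M_T$ contains $Z$ isometrically. If $T$ is infinite and well-founded, then $M_T\in\mathscr D$.*

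*Proof.* Let $b$ be an infinite branch. For $x\in\bigcup_nD_n$, the sequence $(b|n,x)$, defined for large $n$, is Cauchy. Sending $x$ to its limit is an isometry, which extends to $Z$.

Now let $T$ be infinite and well-founded.

*The space $M_T$ is ccd.* The fibre over $s$ is finite and at distance at least $2^{-|s|}$ from all other fibres. So $M_T$ is countable and discrete.

Let $(s_i)$ be $\rho$-Cauchy in $T$. For each $n$, the truncation of $s_i$ to length at most $n$ is eventually constant in $i$. These eventual values form a chain in $T$, so for some $n$ the value has length less than $n$. Then $(s_i)$ itself is eventually constant. Since fibres are finite, $M_T$ is complete.

*The decomposition.* Enumerate $T=\{t_0,t_1,\dots\}$ so that each node comes after its parent. Put $T_k=\{t_0,\dots,t_k\}$ and $M_k=M_{T_k}$.

Fix $k\ge1$, let $s$ be the parent of $t_k$, and let $n=|s|$. Let $\iota_s:\mathcal F(B_n)\to\mathcal F(\Omega)$ be the affine isometry with $\iota_s\delta(x)=\delta(s,x)$. Define $\pi_k:M_k\to\mathcal F(M_{k-1})$ by
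$$\pi_k=\delta\ \text{ on }M_{k-1},\qquad\pi_k(t_k,y)=\iota_sA_ny .$$
This map is $1$-Lipschitz on $M_{k-1}$ and on the fibre over $t_k$.

Now let $(u,x)\in M_{k-1}$. Then $t_k\wedge u=s\wedge u$ and $\rho(t_k,u)=\rho(s,u)+2^{-n}$. Also $R_n$ is $1$-Lipschitz and fixes $B_{|s\wedge u|}$ pointwise. By (7),
$$\|\pi_k(t_k,y)-\delta(u,x)\|\le2^{-n}+d\big((s,R_ny),(u,x)\big)\le d\big((t_k,y),(u,x)\big).$$
So $\pi_k$ linearises to a contractive projection of $\mathcal F(M_k)$ onto $\mathcal F(M_{k-1})$.

The compositions $\pi_{k+1}\cdots\pi_l$ on $\mathcal F(M_l)$, for $l>k$, are consistent. They define a contractive projection $\Pi_k$ of $\mathcal F(M_T)$ onto $\mathcal F(M_k)$, and $\Pi_k\Pi_l=\Pi_{\min(k,l)}$. The ranges are finite-dimensional with dense union, so we have a monotone finite-dimensional decomposition.

*Duality.* Let $r_k(t)$ be the longest initial segment of $t$ lying in $T_k$. By construction, $\Pi_l\delta(t,y)$ lies in the span of the fibre over $r_l(t)$. Consequently
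$$l\ge k\ \text{ and }\ r_l(t)\in T_k\quad\Longrightarrow\quad\Pi_l\delta(t,y)=\Pi_k\delta(t,y).\tag{8}$$
Let $Y$ be the closure of the increasing union of the ranges of the $\Pi_l^*$. It is $1$-norming.

Take a net of molecules $\mu_\alpha$ whose endpoints lie over nodes $s_\alpha$ and $s'_\alpha$. By Tychonoff's theorem, pass to a subnet such that, for each $l$, the nodes $r_l(s_\alpha)$ and $r_l(s'_\alpha)$ are eventually constant and $\Pi_l\mu_\alpha$ converges.

As $l$ varies, the eventual values form two chains in $T$. These are finite, so they lie in some $T_k$. By (8), for each $l\ge k$ we have $\Pi_l\mu_\alpha=\Pi_k\mu_\alpha$ eventually. With $\mu=\lim_\alpha\Pi_k\mu_\alpha$, we get $\Pi_l\mu_\alpha\to\mu=\Pi_l\mu$ for all $l\ge k$. Hence $\mu_\alpha\to\mu$ in $\sigma(\mathcal F(M_T),Y)$, and Lemma 5.1 applies. ∎

### The reduction

Let $\mathrm{Tr}$ be the compact space of nonempty trees on $\mathbb N$, and let $M_*$ be the countable space $M_{\mathbb N^{<\mathbb N}}$. Suppose a separable Banach space $X$ contains $\mathcal F(M)$ for all $M\in\mathscr D$.

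For an integer $L\ge1$, consider the pairs $(T,\phi)\in\mathrm{Tr}\times X^{M_*}$ such that
$$L^{-1}\Big\|\sum a_i\delta(\xi_i)\Big\|\le\Big\|\sum a_i\phi(\xi_i)\Big\|\le L\Big\|\sum a_i\delta(\xi_i)\Big\|$$
for all finite families $\xi_i\in M_T$ and $a_i\in\mathbb R$. The outer norms do not depend on $T$, and each condition $\xi\in M_T$ is clopen in $T$. So these pairs form a closed subset of a Polish space.

Projecting and taking the union over $L$, we see that
$$\{T\in\mathrm{Tr}:\mathcal F(M_T)\text{ embeds into }X\}$$
is analytic. By Lemma 5.2 it contains all infinite well-founded trees, and hence all finite trees too. The set of well-founded trees is not analytic [13, Section 27.A]. So $\mathcal F(M_T)$ embeds into $X$ for some $T$ with an infinite branch. By Lemma 5.2 and (GK1), $X$ contains $\mathcal F(Z)$, and hence $Z$. This proves (S1) for $\mathscr D$.

For a complete separable metric space $(N,d_N)$, use instead $\phi\in N^{M_*}$ and the closed conditions
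$$L^{-1}d(\xi,\xi')\le d_N(\phi(\xi),\phi(\xi'))\le L\,d(\xi,\xi')\qquad(\xi,\xi'\in M_T).$$
The same argument embeds $M_T$ into $N$ for some $T$ with an infinite branch. Since $N$ is complete, the embedding extends to the completion of $M_T$, which contains $Z$. This proves (S2) for $\mathscr D$.

Taking only $L=1$ gives the isometric statements. ∎

## 6. Proof of Theorem D

For (b)⇒(c), take $M=c_0$, compose $\delta$ with the embedding, and rescale. For (c)⇒(a), note that if (a) fails then $\omega(t)/t$ is bounded. The map in (c) is then Lipschitz, contradicting Theorem B.

Assume (a). By Aharoni's theorem [1], every separable metric space bi-Lipschitz embeds into $c_0$. Splitting coordinates into positive and negative parts, it embeds into the positive cone $c_0^+$. Since $\omega(Lt)\le L\omega(t)$ for $L\ge1$, it suffices to prove (b) for $M=c_0^+$.

**An enlargement of $c_0^+$.** Let $\Gamma=\{(i,n):1\le i\le n\}$, and define $\Phi:c_0^+\to\ell_\infty(\Gamma)$ by
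$$\Phi(x)_{i,n}=\max\Big(x(i),\ \sup_{j\ge n}x(j)\Big).$$
Each coordinate is $1$-Lipschitz and $\lim_n\Phi(x)_{i,n}=x(i)$, so $\Phi$ is an isometry. Let $H$ be the pointwise closure of its image in $\mathbb R^\Gamma$. For $a\in H$ we have $\|a\|_\infty=a_{1,1}$, and each set $\{a\in H:\|a\|_\infty\le R\}$ is pointwise compact.

*The set $H$ is norm separable.* Let $\Phi(x^k)\to a$ pointwise. The sequence $(x^k)$ is bounded, so we may assume that it converges coordinatewise to some $x\in\ell_\infty$. The numbers $t_n=a_{n,n}$ decrease to a limit $t$, and $x(i)\le t_i$. Put $b_i=\max(x(i),t)$, so that $t\le b_i\le t_i$. Then
$$a_{i,n}=\max(x(i),t_n)=\max(b_i,t_n),$$
and both $(b_i)$ and $(t_n)$ converge. So $H$ lies in a Lipschitz image of the separable space of pairs of convergent sequences.

Give $H$ the metric $\varrho(a,b)=\omega(\|a-b\|_\infty)$ and the base point $0$. It remains to show that $\mathcal F(H,\varrho)$ is a dual space.

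Let $Y_0$ consist of the functions on $H$ that vanish at $0$ and outside a bounded set, and that are Lipschitz functions, in the usual sense, of finitely many coordinates. Each $\varphi\in Y_0$ satisfies
$$|\varphi(a)-\varphi(b)|\le C_\varphi\min(\|a-b\|_\infty,1)\tag{9}$$
for some constant $C_\varphi$, so it is $\varrho$-Lipschitz. Let $Y$ be the closure of $Y_0$ in $\mathcal F(H,\varrho)^*$. We check the hypotheses of Lemma 5.1.

**$Y$ is $1$-norming.** Let $u$ be $1$-Lipschitz for $\varrho$ with $u(0)=0$, and let $A\subseteq H$ be finite with $0\in A$. The functions $\omega_k(t)=\min(kt,\omega(t))$ are Lipschitz gauges. The pseudometrics
$$\varrho_k(a,b)=\omega_k\Big(\max_{i\le n\le k}|a_{i,n}-b_{i,n}|\Big)$$
increase pointwise to $\varrho$, and $\varrho_k(a,0)=\omega_k(\|a\|_\infty)$. With $R=2\max_{a\in A}\varrho(a,0)$, put
$$u_k(a)=\min_{b\in A}\big(u(b)+\varrho_k(a,b)\big),\qquad\chi_k(a)=\max\big(R-\varrho_k(a,0),\,0\big).$$
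Let $\varphi_k$ be the pointwise truncation of $u_k-u_k(0)$ to $[-\chi_k,\chi_k]$. Then $\varphi_k\in Y_0$, and $\varphi_k$ is $1$-Lipschitz for $\varrho$. On $A$ we have $|u_k-u_k(0)|\le R/2\le\chi_k$, so $\varphi_k=u_k-u_k(0)\to u$ there. Since finitely supported elements are dense in $\mathcal F(H,\varrho)$, the subspace $Y$ is $1$-norming.

**Limits of molecules.** Consider a net of molecules with endpoints $a_\alpha,b_\alpha$. It suffices to test convergence on $Y_0$. Pass to a subnet with $\|a_\alpha-b_\alpha\|_\infty\to s\in[0,\infty]$.

If $s=0$ or $s=\infty$, the molecules tend to $0$. This follows from (9), using (a) in the first case and the unboundedness of $\omega$ in the second.

If $0<s<\infty$, pass to a further subnet along which one of two things happens. Either both endpoints tend to infinity in norm, and the limit is again $0$. Or they converge pointwise to some $a,b\in H$, and the limit is $(\delta(a)-\delta(b))/\omega(s)$.

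By Lemma 5.1, $\mathcal F(H,\varrho)$ is a separable dual. It contains $\mathcal F(c_0^+,\omega\circ d)$, which proves (b). ∎
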